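# Forbidden heights and a proof of the global interior crisis in the dissipative standard nontwist map

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the dissipative standard nontwist map show that its shearless attractor can expand suddenly by colliding with a two-piece chaotic saddle. We prove that this global interior crisis occurs and determine its size. For dissipation $\gamma\le0.1$ and $ab^2\ge9\gamma/4$ we construct both pieces of a hyperbolic saddle explicitly. We then show that the attractor, defined in the sense of Birkhoff, has a band of forbidden heights. Either it stays in $|y|<b/2+9/(8ab)$, or it contains the saddle and comes within $1/(ab)$ of the absolute bound $b/\gamma$. For sufficiently small $\gamma$ both cases occur for every $a$, so the attractor must jump. For $a\in[0.38,0.42]$ it is enough that $\gamma\le10^{-3}$. At a crisis the chain-recurrence class of the saddle touches the attractor, and the time between opposite bursts diverges. As $\gamma\to0$, crises accumulate where the conservative map loses its transport barrier.

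## I. INTRODUCTION

The standard nontwist map is the basic model of transport in systems with a nonmonotonic frequency profile, such as zonal flows and reversed-shear plasmas [1,2]. Its shearless curve is a transport barrier. Dissipation turns this curve into the shearless attractor, whose routes to chaos have been explored numerically [3–5].

An interior crisis is a sudden enlargement of an attractor after a collision with a nonattracting chaotic set, and it is followed by intermittent bursts [6,7]. Simile Baroni, Egydio de Carvalho, Caldas, Viana and Morrison [8] found this phenomenon in the dissipative standard nontwist map (DSNM). They computed a two-piece *global chaotic saddle*, and for $\gamma=0.1$ and $b=0.55$ they located a *global interior crisis* at $a\approx0.8995$. Their evidence for both is numerical. General studies of explosions [9,10] describe the possible mechanisms, but do not decide whether a jump occurs in this family.

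The closest rigorous work we know is by Passeggi and Tal [11] and by Capiński, Gröger, Passeggi and Tal [12], who deduce horseshoes in annulus maps from finite orbit segments. For the conservative nontwist map, Ref. [12] proves that a rotational horseshoe exists for all $a>0$, $b\ne0$. It also proves that one orbit crossing an explicit strip forces unbounded diffusion. For dissipative maps, the natural invariant object is the attractor of Birkhoff [13] and Le Calvez [14]. Its weak dissipation limit is studied in Refs. [14–16], and the breakdown of invariant graphs in Ref. [17]. We know of no earlier proof of a crisis in the DSNM, or of an estimate of its size.

Here we prove the crisis by showing that intermediate sizes of the attractor are impossible. All estimates are done by hand. In Sec. II we define the attractor, and in Sec. III we construct the saddle. In Sec. IV we obtain the forbidden band. Both constructions cover the crisis parameters of Ref. [8]. In Sec. V we prove that crises occur for small dissipation and describe them. In Sec. VI we relate them to the breakup of the conservative barrier. Sec. VII states what remains open, and the Appendix contains one explicit estimate.

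## II. THE MAP AND ITS BIRKHOFF ATTRACTOR

The DSNM is $y'=(1-\gamma)y-b\sin2\pi x$, $x'=x+a(1-y'^2)$ mod 1, with $a,b>0$. Setting $\lambda=1-\gamma$, $u=y/b$ and $K=ab^2$, we obtain

$$f:\qquad u'=\lambda u-\sin2\pi x,\qquad x'=x+a-Ku'^2\pmod 1.\tag{1}$$

This diffeomorphism of the cylinder has Jacobian $\lambda$ and commutes with $S(x,u)=(x+\frac12,-u)$. The strip $|u|\le1/\gamma$ is forward invariant and contains every compact invariant set. We write $f_0$ for the map with $\gamma=0$. Except when discussing $f_0$, we assume

$$0<\gamma\le\tfrac1{10},\qquad K\ge\tfrac94\gamma.\tag{2}$$

Let $U_-<U_+$ be the roots of $\gamma U+1/(2KU)=1$, and define two thresholds $h_\pm$:

$$U_\pm=\frac{1\pm\sqrt{1-2\gamma/K}}{2\gamma},\qquad h_-=\frac12+\frac9{8K},\qquad h_+=\lambda U_++1.\tag{3}$$

The square root is at least $1/3$. Hence $U_-<1/K$, $U_-\le1/(3\gamma)$, $U_+>1/\gamma-1/K$, and

$$h_-\le\frac12+\frac1{2\gamma}<\frac2{3\gamma}\le U_+<h_+,\qquad U_+-h_-\ge\frac7{60\gamma}>1.\tag{4}$$

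A *continuum* is a nonempty compact connected set, and it is *essential* if it separates the two ends of the cylinder. Invariance means $f(X)=X$. The *height* of $X$ is $h(X)=\max_Xu$, and its *extent* is $\max_Xu-\min_Xu$.

We often use the following standard cutting property [18]. If a continuous function on a continuum takes a value $\le s$ and a value $\ge t>s$, then it maps some subcontinuum exactly onto $[s,t]$.

Let $W^\pm=\bigcup_{n\ge0}f^n(\{\pm u>2/\gamma\})$. These disjoint, open, connected, invariant sets consist of the points whose backward orbits tend to the upper or lower end. The *Birkhoff attractor* is

$$\Lambda=\overline{W^+}\cap\overline{W^-}.$$

We recall its classical properties [13,14] and add an elementary bound.

**Lemma 1.** *The set $\Lambda$ is an essential invariant continuum, $S\Lambda=\Lambda$, and every essential invariant continuum contains $\Lambda$. Its complement is the disjoint union of invariant open sets $V^\pm\supset W^\pm$. Every essential invariant continuum has extent greater than 1.*

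*Proof.* The complement of $W^+\cup W^-$ is compact and invariant, so it has zero area. Thus $\overline{W^+}$ and $\overline{W^-}$ cover the cylinder, and we take $V^\pm$ to be the complement of $\overline{W^\mp}$. After adding the two ends, the two closures are continua covering a sphere, so their intersection is connected. Symmetry follows from $SW^+=W^-$.

An essential invariant continuum $X$ misses $W^+$ and $W^-$ and separates them, so it contains $\Lambda$. It also meets the lines $x=1/4$ and $x=3/4$. If $\ell=\min_Xu$ and $h=h(X)$, invariance gives $\ell\le\lambda h-1$ and $h\ge\lambda\ell+1$. Hence $h-\ell\ge2/(1+\lambda)>1$. ∎

When the shearless attractor is an essential invariant circle, it equals $\Lambda$. When it is any essential invariant continuum, it contains $\Lambda$.

A *trapping annulus* is a closed annulus $N$, bounded by two disjoint essential curves, with $f(N)\subset\operatorname{int}N$. Its attractor $\bigcap_{n\ge0}f^n(N)$ is an essential invariant continuum.

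## III. CONSTRUCTION OF THE GLOBAL CHAOTIC SADDLE

We code orbits by the heights of fixed points, in the spirit of the anti-integrable limit [19] and of monotone recurrence relations [20]. No limit is taken.

A *level* is an integer $j$ with $a+j>1/2$. Its height and its box are

$$U_j=\sqrt{\frac{a+j}K},\qquad B_j=\Big\{|x|\le\tfrac14,\ u>0,\ |x-a-j+Ku^2|\le\tfrac14\Big\}.$$

The boxes are compact and pairwise disjoint. Modulo 1, the quantity $x-a-j+Ku^2$ is the angle of the preimage of $(x,u)$.

A *$j$-crossing* is a continuum in $B_j$ that meets both lines $x=\pm1/4$. An example is the arc $Ku^2=a+j-x$, $|x|\le1/4$. We write

$$j\to k\quad\text{if}\quad|U_k-\lambda U_j|<1.$$

**Lemma 2.** *Let a continuum $C\subset\{|x|\le1/4\}$ contain $(-\frac14,u_1)$ and $(\frac14,u_2)$. If a level $k$ satisfies $\lambda u_2-1<U_k<\lambda u_1+1$, then $f(C)$ contains a $k$-crossing. In particular, if $j\to k$, the image of every $j$-crossing contains a $k$-crossing.*

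*Proof.* On $C$ consider $\eta=x+a+k-Ku'|u'|$. At $(\frac14,u_2)$ we have $u'<U_k$, so $\eta>1/4$. At $(-\frac14,u_1)$ we have $u'>U_k$, so $\eta<-1/4$.

Cut out a subcontinuum on which $\eta$ has range $[-\frac14,\frac14]$. There $Ku'|u'|\ge a+k-\frac12>0$, so $u'>0$ and $\eta$ is the new angle $x'$. Since $x'-a-k+Ku'^2=x$, the image of this subcontinuum is a $k$-crossing.

For the last claim, note that in $B_j$ we have $u\le U_j$ on $x=1/4$ and $u\ge U_j$ on $x=-1/4$. ∎

Let $j_0$ be the first level with $U_{j_0}\ge U_-$, and let $J$ be the first with $U_J>U_+$. We call $\{j_0,\dots,J\}$ the *ladder*. By minimality, $U_{j_0}^2\le\max\{3/(2K),\,U_-^2+1/K\}$, and therefore

$$U_{j_0}<\frac12+\frac1K<h_-.\tag{5}$$

In particular $j_0<J$. For every $j\ge j_0$,

$$U_{j+1}-U_j<\frac1{2KU_j}\le\frac1{2KU_-}<1.\tag{6}$$

If $j_0\le j<J$, then $0<U_{j+1}-\lambda U_j<\gamma U_j+1/(2KU_j)\le1$. Thus $j\to j+1$, and $\gamma U_{j+1}<\gamma(\lambda U_j+1)<1$.

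By Eq. (6), any level $j\ge j_0$ with $\gamma U_j<1$ satisfies $j\to j$, and also $j\to j-1$ if $j>j_0$. Hence every step of size $0$ or $\pm1$ within the ladder is allowed.

Each ladder box contains the fixed point $P_j=(-\frac1{2\pi}\arcsin\gamma U_j,\,U_j)$ in its interior. This is the point $P_{+,-j}$ of Ref. [8].

**Theorem 1.** *For every bi-infinite sequence $(j_n)$ in the ladder with $j_n\to j_{n+1}$, there is exactly one orbit with $(x_n,u_n)\in B_{j_n}$ for all $n$. These orbits form a nonattracting, uniformly hyperbolic Cantor set $H^+$. On it, $f$ is conjugate to a mixing subshift of finite type, and*

$$h_{\rm top}(f|H^+)\ge\log\max\{2,\lfloor K/(2\gamma)\rfloor\}.$$

*The set $H^-=SH^+$ is a second such saddle, lying in $u<0$.*

*Proof.* Lemma 2 realizes every finite piece of the sequence, and compactness gives a full orbit.

Suppose $j\to k$, $(x,u)\in B_j$ and $f(x,u)\in B_k$. The inequalities for $\eta$ in Lemma 2 exclude $x=\pm1/4$. By compactness, $|x|\le\rho$ for some $\rho<1/4$ common to the whole ladder.

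Now compare two orbit segments with the same itinerary, and put $d_n=x_n-\tilde x_n$. Both satisfy $Ku_n^2=a+j_n+x_{n-1}-x_n$, so

$$u_n-\tilde u_n=w_n(d_{n-1}-d_n),\qquad w_n=\frac1{K(u_n+\tilde u_n)}.$$

Subtracting the equations for $u_{n+1}$ gives, at interior indices,

$$(c_n+\lambda w_n+w_{n+1})\,d_n=\lambda w_nd_{n-1}+w_{n+1}d_{n+1},$$

where $c_n\ge2\pi\cos2\pi\rho>0$ by the mean value theorem. The $w_n$ are positive and bounded, so there is $q<1$ with

$$|d_n|\le q\max\{|d_{n-1}|,|d_{n+1}|\}.\tag{7}$$

Orbits whose itineraries agree for $|n|\le m$ are therefore $O(q^m)$-close at time 0. This proves uniqueness and continuity of the coding. The boxes are disjoint, so the coding is a conjugacy. The allowed steps make the subshift mixing.

The tangent map is

$$\delta u'=\lambda\,\delta u-c\,\delta x,\qquad\delta x'=\delta x-2Ku'\,\delta u',\qquad c=2\pi\cos2\pi x.\tag{8}$$

On $H^+$ both $c$ and $u'$ are positive and bounded away from zero. The cone $\delta x\,\delta u\le0$ is mapped strictly into itself, and within it $|\delta x'|\ge(1+2Ku'c)|\delta x|$. Together with area contraction, this is the cone criterion for hyperbolicity [21]. The Cantor set $H^+$ contains no unstable arc, so it is not attracting.

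Two adjacent levels carry a full shift. So do all the levels with $1/(2\gamma)\le U_j<1/(2\gamma)+1/2$. These belong to the ladder, and there are at least $\lfloor K/(2\gamma)\rfloor$ of them. ∎

For example, take $(\gamma,a,b)=(0.1,0.9,0.55)$, next to the crisis found in Ref. [8]. The ladder is $\{1,\dots,15\}$. The steps $0,\pm1$ alone give entropy $\log(1+2\cos\frac\pi{16})>\log2.96$.

**Lemma 3.** *Let $j$ be in the ladder.*

*(a) A compact invariant set that contains a $j$-crossing contains $H^+$ and the unstable manifolds $W^u(P_k)$ of all ladder levels $k$. Its height exceeds $h_+$.*

*(b) $\Lambda\subset\overline{W^u(P_j)}$.*

*Proof.* (a) By Lemma 2, the set $X$ in question contains crossings of all ladder levels and realizes every finite allowed itinerary. Hence $H^+\subset X$. The image of the left end of a $J$-crossing has $u\ge\lambda U_J+1>h_+$.

Let $G_k$ be the set of points whose whole backward orbit lies in $B_k$. For two such orbits, Eq. (7) gives $|d_n|\le q^{|n|}|d_0|$ for $n\le0$. So $G_k\subset W^u(P_k)$, and $G_k$ meets each vertical line at most once.

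For every $m$, the set $X$ contains a $k$-crossing whose points have their last $m$ preimages in $B_k$. A Hausdorff limit of these is a $k$-crossing in $X\cap G_k$. It projects onto $[-\frac14,\frac14]$, so it equals $G_k$. Since $G_k$ contains a local unstable manifold of $P_k$, we obtain $W^u(P_k)\subset X$.

(b) The argument just given, applied to the largest compact invariant set, shows that $G_j$ is a $j$-crossing. It contains $P_j$. By Lemma 2 it also contains a point with future itinerary $k,k,\dots$, where $k=j\pm1$ is a ladder level.

On the covering plane, the angle of an orbit with itinerary $(j_n)$ is $x_n-(j_1+\dots+j_n)$. The lifts of the arcs $f^n(G_j)$ therefore have width at least $n-1/2$.

Suppose the invariant continuum $\overline{W^u(P_j)}$ were not essential. Then an arc from one end of the cylinder to the other, vertical outside a compact set, would avoid it. The lifts of this arc would bound those widths, a contradiction. Lemma 1 now gives (b). ∎

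## IV. FORBIDDEN ATTRACTOR HEIGHTS

The main step is to show that a tall invariant continuum must contain a crossing. Near its top, the angle of the preimage cannot go around the circle, since otherwise some preimage would lie above the top. The shear then forces the angle itself to go around. Opposing the shear to the kick is an idea familiar from converse KAM theory [22], but here no graph property or smoothness is available.

**Lemma 4.** *Let $X$ be an invariant continuum of height $h$ and extent at least $\delta$, where $0<\delta\le1$. Suppose that*

$$K\delta(2h-\delta)\ge\frac94,\qquad\lambda(h-\delta)+1\ge\frac12+\frac1K.\tag{9}$$

*Then $X$ contains a crossing of a ladder level.*

*Proof.* Note that $h>0$. Cut out a continuum $C\subset X$ on which $u$ has range $[h-\delta,h]$. For $(x,u)\in C$, let $(\xi,v)\in X$ be the preimage. Since $v\le h$,

$$\sin2\pi\xi=\lambda v-u\le\lambda h-u\le\delta-\gamma h<1.$$

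Thus $\xi$ avoids $1/4$ and lifts to a continuous function $C\to(-\frac34,\frac14)$. The real function $x=\xi+a-Ku^2$ is then a continuous lift of the angle on $C$.

At a point with $u=h$ we have $\sin2\pi\xi\le-\gamma h<0$, so $\xi<0$. At a point with $u=h-\delta$ we have $\xi>-3/4$. The values of $x$ at these two points differ by more than

$$K\delta(2h-\delta)-\tfrac34\ge\tfrac32.$$

The range of $x$ therefore contains an integer translate of $[-\frac14,\frac14]$. Cutting again gives a continuum $C'\subset X$ that joins the two sides of the strip $|x|\le1/4$ inside it, with $h-\delta\le u\le h$.

Put $\beta=\lambda(h-\delta)+1$, and let $k$ be the last level with $U_k<\beta$. By Eqs. (5) and (9), this level exists and $k\ge j_0$. By Eq. (6), $U_k>\beta-1>\lambda h-1$. Lemma 2 applied to $C'$ gives a $k$-crossing in $X$.

Finally, $h\le1/\gamma$ implies $\gamma U_k<\gamma\beta\le1$. If $k>J$, the allowed steps $k\to k-1\to\dots\to J$ lead into the ladder. ∎

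**Theorem 2.** *No invariant continuum of extent at least 1 has height in $[h_-,h_+]$. If its height is at least $h_-$, it contains $H^+$ and $W^u(P_j)$ for every ladder level $j$.*

*Proof.* Take $\delta=1$. If $h\ge h_-$, then $K(2h-1)\ge9/4$. Also $\lambda h+\gamma\ge\frac12+\frac1K$, because $\lambda\ge0.9>8/9$. Lemmas 4 and 3(a) apply. ∎

In the original variable, the height is either below $b/2+9/(8ab)$ or above $b/\gamma-1/(ab)$. For $\gamma=0.1$, $b=0.55$ and every $a\in[0.89,0.91]$, the heights $2.58\le y\le4.27$ are forbidden.

Equations (2) and (4) give $K(U_+^2-h_-^2)\ge7/(40\gamma)>1$. So there is a ladder level with $h_-<U_j<U_+$. We fix one and write $P=P_j$.

**Theorem 3.** *Exactly one of the following holds.*

*(i) **Small attractor.** $\Lambda\subset\{|u|<h_-\}$. No orbit passes from $u\le-h_-$ to $u\ge h_-$, and $h_{\rm top}(f|\Lambda)\le\log(31+13K)$.*

*(ii) **Expanded attractor.** $h(\Lambda)>h_+$, and*

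$$\Lambda=\overline{W^u(P)}=\overline{W^u(SP)}\supset H^+\cup H^-.$$

*Some orbit passes from $u<-h_+$ to $u>h_+$, and $h_{\rm top}(f|\Lambda)\ge\log\max\{2,\lfloor K/(2\gamma)\rfloor\}$.*

*The set $\mathcal E_\gamma$ of parameters $(a,K)$ in case (ii) is open in the region (2). It contains all parameters with $K\ge9$.*

*Proof.* Suppose $h(\Lambda)<h_-$. By symmetry, the half-cylinders $\pm u\ge h_-$ miss $\Lambda$. They lie in the disjoint invariant sets $V^\pm$, so no orbit joins them.

In the norm $\max\{|\delta x|,|\delta u|/2\pi\}$, Eq. (8) gives

$$\|Df\|\le2+8\pi K|u'|.\tag{10}$$

On $\Lambda$ this is at most $2+9\pi+4\pi K$. An invariant measure has at most one positive Lyapunov exponent, so Ruelle's inequality and the variational principle [21] give the entropy bound.

Suppose instead that $h(\Lambda)\ge h_-$. Theorem 2, Lemma 3(b) and symmetry give the height and the description of $\Lambda$. Theorem 1 gives the entropy bound. Since $\Lambda\subset\overline{W^-}$, some point of $W^-$ has $u>h_+$, and its backward orbit tends to the lower end. A finite segment of this orbit persists under perturbation and excludes case (i). Hence $\mathcal E_\gamma$ is open.

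Lemma 1 and symmetry give $h(\Lambda)>1/2$. For $K\ge9$, Eq. (9) therefore holds with $\delta=1/2$, and Lemma 3(a) gives case (ii). ∎

A single orbit crossing the strip $|u|<h_-$ thus determines the attractor. This is a dissipative counterpart of the diffusion test in Ref. [12].

## V. GLOBAL INTERIOR CRISIS

Fix $\gamma$. We call $(a,K)$ *confined* if there is a trapping annulus in $|u|<h_-$. This is an open condition, and it implies case (i).

It is enough to find a trapping annulus $N$ in $|u|\le h_+$. Indeed, by Theorem 2 and symmetry its attractor lies in $|u|<h_-$, and so does $f^n(N)$ for large $n$.

A *crisis parameter* is a boundary point of $\mathcal E_\gamma$ within the region (2). To describe the collision, recall that an $\varepsilon$-pseudo-orbit allows an error $\varepsilon$ at each step. Two points are in the same *chain class* if, for every $\varepsilon>0$, such pseudo-orbits join them in both directions. Each of $H^\pm$ lies in one chain class.

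**Theorem 4.**

*(a) At a confined parameter, $H^+$ and $H^-$ lie on the boundary of the basin of the trapping annulus. Their chain classes are distinct and do not meet $\Lambda$.*

*(b) At a crisis parameter $p=(a,K)$, the height of $\Lambda$ is discontinuous, with a jump of at least*

$$h_+-h_->\frac1\gamma-\frac12-\frac{17}{8K}.$$

*Moreover, $H^+$, $H^-$ and a point of $\Lambda$ belong to one chain class.*

*(c) Let $p$ be a crisis parameter, and evaluate $h_-$ at $p$. For another parameter $(a',K')$ put $\varepsilon=|a'-a|+|K'-K|/\gamma^2$. Every orbit of the map at $(a',K')$ that lies in $|u|\le1/\gamma$ needs at least*

$$\frac{\log(1/(2\pi\varepsilon))}{\log(2+8\pi K/\gamma)}\tag{11}$$

*iterations to pass from $u\le-h_-$ to $u\ge h_-+1$.*

*Proof.* (a) Let $N$ be the annulus, with open basin $\mathcal B=\bigcup_{n\ge0}f^{-n}(\operatorname{int}N)$. If $\mathcal B$ met $H^+$, it would contain a point whose forward orbit is dense in $H^+$. This would give $H^+\subset N$, although $P\notin N$.

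On the other hand, $W^u(P)$ meets $\operatorname{int}N$ by Lemma 3(b). The inclination lemma [21] gives $W^s(P)\subset\overline{\mathcal B}$. Since $W^s(P)\cap H^+$ is dense in $H^+$, we get $H^+\subset\partial\mathcal B$.

Sufficiently fine pseudo-orbits cannot cross the upper boundary of $N$ upwards. Hence they cannot lead from $\Lambda$ or $SP$ to $P$. The arguments for $H^-$ are the same.

(b) Since $\mathcal E_\gamma$ is open, $p$ is in case (i) and is a limit of parameters $p_n$ in case (ii). This gives the jump.

The fixed point $P$ continues to nearby parameters, and its level stays in the ladder. At $p_n$ we have $P\in\overline{W^u(SP)}$. So there are orbit segments in $|u|\le1/\gamma$ from arbitrarily near $SP$ to arbitrarily near $P$. For the map at $p$, these give arbitrarily fine pseudo-orbits from $SP\in V^-$ to $P\in V^+$.

These pseudo-orbits must approach $\Lambda$. Otherwise their points in $V^-$ would lie in a fixed compact subset of $V^-$. The image of that subset is compactly contained in $V^-$, so small errors could never lead out of $V^-$.

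Let $z\in\Lambda$ be an accumulation point. Then arbitrarily fine pseudo-orbits lead from $SP$ to $z$ and from $z$ to $P$. By symmetry, they also lead from $P$ to $SP$.

(c) On the forward invariant strip $|u|\le1/\gamma$, the two maps differ by at most $\varepsilon$. By Eq. (10), the map at $p$ has Lipschitz constant $L=2+8\pi K/\gamma$ there. After $n$ steps, the two orbits of one point differ in $u$ by at most $2\pi\varepsilon L^n$. If this were at most 1, the map at $p$ would have an orbit from $u\le-h_-$ to $u\ge h_-$. Theorem 3(i) excludes this. ∎

The passages in (c) do occur on $\Lambda$ at expanded parameters near $p$, since $W^u(SP)$ is dense in $\Lambda$ and $h_+>h_-+1$. Equation (11) shows that their duration diverges at the crisis, uniformly over all orbits.

It remains to show that crisis parameters exist. Any path in the region (2) from a confined parameter to one with $K\ge9$ contains a crisis parameter, namely its first point in $\overline{\mathcal E_\gamma}$. Up to and including that point, the attractor is small.

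**Theorem 5.**

*(a) If $\gamma\le10^{-3}$ and $a\in[0.38,0.42]$, a crisis occurs at some $K\in(\sqrt\gamma/12,\,9)$.*

*(b) There are absolute constants $\gamma_0,K_0,C>0$ with the following property. For every $\gamma\le\gamma_0$ and every $a$, a crisis occurs at some $K\in(K_0,9)$. There the height jumps from at most $C$ to at least $1/\gamma-C$. The entropy of $\Lambda$ jumps from at most $C$ to at least $\log(1/\gamma)-C$.*

*Proof.* (a) The Appendix shows that $K=\sqrt\gamma/12$ is confined. This value satisfies (2), because $\gamma\le1/729$.

(b) In the variable $s=\sqrt K\,u$, the map $f_0$ reads

$$s'=s-\sqrt K\sin2\pi x,\qquad x'=x+a-s'^2.$$

On $1\le s\le2$, this is an exact area-preserving analytic perturbation, of size $O(\sqrt K)$, of an integrable twist map. Moser's twist theorem [23] gives $K_0\in(0,9)$, independent of $a$, such that for $K\le K_0$ there is an invariant graph $\Gamma$ in this annulus.

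Now $f=f_0\circ D$, where $D(x,u)=(x,\lambda u)$. Since $\Gamma$ is a graph in $u>0$, the curve $D\Gamma$ lies strictly below $\Gamma$. The map $f_0$ preserves each side of $\Gamma$, so $f(\Gamma)$ also lies strictly below $\Gamma$.

Thus $\Gamma$ and $S\Gamma$ bound a trapping annulus for every $\gamma$. Under (2), its height is at most $2/\sqrt K\le4/(3\sqrt\gamma)<h_+$. Hence $K=K_0$ is confined whenever $\gamma\le\gamma_0=\min\{1/10,\,4K_0/9\}$. For $K\in[K_0,9]$, Theorem 3 gives the stated bounds. ∎

No invariant continuum has height above $1/\gamma$, so the size of the jump in (b) is sharp up to an additive constant.

## VI. WEAK DISSIPATION LIMIT

We now locate the crises using only the conservative map. By a *KAM circle* we mean a smooth essential invariant circle on which $f_0$ is smoothly conjugate to a Diophantine rotation. It may be shearless, and it need not be a graph.

**Theorem 6.** *Fix $(a,K)$.*

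*(a) If $f_0$ has a KAM circle $\Gamma$, then $(a,K)$ is confined for all small $\gamma$. The attractor $\Lambda$ lies within $O(\gamma)$ of the closed region between $\Gamma$ and $S\Gamma$.*

*(b) If $f_0$ has no essential invariant continuum, then a fixed neighborhood of $(a,K)$ lies in $\mathcal E_\gamma$ for all small $\gamma$.*

*(c) If $(a,K)$ is a limit both of parameters of type (a) and of parameters of type (b), then its distance to the set of crisis parameters tends to zero as $\gamma\to0$.*

*Proof.* (a) We build an approximate translated curve, an idea due to Rüssmann [24], and find the direction of translation from areas.

For a positively oriented essential curve, let $A=\oint u\,dx$. Equation (1) gives $A(f\Gamma')=\lambda A(\Gamma')$ for every such curve $\Gamma'$, and also $A(S\Gamma')=-A(\Gamma')$. The minimal sets $\Gamma$ and $S\Gamma$ are equal or disjoint. Exchanging them if necessary, we may assume that $\Gamma$ equals $S\Gamma$ or lies above it. Then $A(\Gamma)\ge0$.

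Take smooth area-preserving coordinates $(\theta,I)$ near $\Gamma=\{I=0\}$, with $I>0$ above $\Gamma$, such that

$$f_0(\theta,I)=(\theta+\omega+O(I),\ I+O(I^2)).$$

Let $\Gamma_\gamma$ be the graph of $\gamma\varphi_1+\gamma^2\varphi_2$. For small $\gamma$ its image under $f$ is also a graph. At the angle $\theta+\omega$, the image minus the original graph is

$$e=\gamma e_1+\gamma^2e_2+O(\gamma^3),\qquad e_i(\theta)=\varphi_i(\theta)-\varphi_i(\theta+\omega)+g_i(\theta).$$

The smooth function $g_1$ is independent of $\varphi_1,\varphi_2$, and $g_2$ is independent of $\varphi_2$. Since $\omega$ is Diophantine, we can choose first $\varphi_1$ and then $\varphi_2$ so that $e_1$ and $e_2$ are constant. The function $\varphi_1$ is determined up to a constant, which we choose so that $\varphi_1>0$.

We have $\int e\,d\theta=A(f\Gamma_\gamma)-A(\Gamma_\gamma)=-\gamma A(\Gamma_\gamma)$. It follows that

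$$e=-\gamma A(\Gamma)-\gamma^2\!\int\varphi_1\,d\theta+O(\gamma^3)<0.$$

So $\Gamma_\gamma$ lies above $\Gamma$ and is mapped strictly below itself. The curves $\Gamma_\gamma$ and $S\Gamma_\gamma$ bound a trapping annulus. Its height stays bounded as $\gamma\to0$, while $h_+\to\infty$.

(b) We use Birkhoff's argument for zones of instability, as in Refs. [14,15]. Suppose no orbit of $f_0$ passes from $u<-h_-$ to $u>h_-$. Then $V=\bigcup_{n\ge0}f_0^n(\{u<-h_-\})$ is open, connected, bounded above and forward invariant.

The map $f_0$ has zero flux, so $V\setminus f_0(V)$ has zero area and $\overline V$ is invariant. The component of the complement of $\overline V$ that contains the upper end then has an essential invariant continuum as its boundary. This contradicts the hypothesis.

Hence a crossing orbit segment exists. It persists under small changes of $(a,K,\gamma)$, and Theorem 3 applies.

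(c) Every disk around $(a,K)$ contains a parameter of each type. For small $\gamma$, one is confined and the other is expanded. The segment joining them contains a crisis parameter. ∎

For a symmetric shearless KAM circle, $S\Gamma=\Gamma$, so (a) places the attractor within $O(\gamma)$ of that circle. This gives a quantitative form, at the level of sets, to an observation in Ref. [8].

## VII. CONCLUDING REMARKS

We constructed the two-piece saddle of the DSNM and proved that a band of attractor heights is forbidden. For weak dissipation the attractor must jump across this band, absorbing the saddle as it does so. The jump in $y$ is $b/\gamma-O(1)$, and the crises accumulate where the conservative barrier breaks.

The band does not depend on the sine kick or on the quadratic profile. Consider $y'=\lambda y+g(x)$, $x'=x+\nu(y')$, with $g$ and $\nu$ continuous and $\min g<0<\max g$. Let an invariant continuum have height $h\ge0$ and extent at least $\delta$. Suppose that $0<\delta<|\min g|$ and $|\nu(h)-\nu(h-\delta)|\ge2$.

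As in Lemma 4, the preimage angle on the top piece satisfies $g(\xi)\ge\gamma h-\delta>\min g$. It therefore varies by less than 1, and $x$ covers the circle. At a maximum of $g$, invariance gives $h\ge(\max g-\lambda\delta)/\gamma$. So for small $\gamma$ a forbidden band exists whenever $|\nu'(y)|\to\infty$. This includes the dissipative labyrinthic map [5].

Three limitations should be noted.

1. At $\gamma=0.1$ the saddle, the forbidden band and the dichotomy are proved, but the existence of a confined parameter satisfying (2) is not. There the occurrence of the crisis still rests on the simulations of Ref. [8]. One verified trapping annulus in $|u|\le h_+$ would complete the proof.
2. Our results concern invariant sets. The expanded attractor may contain sinks, and we make no claim about the statistics of typical orbits. In particular, Eq. (11) is a lower bound, not the power law expected for the mean time between bursts [7].
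3. We have not treated the local saddles and local crises of the periodic windows.

## APPENDIX – An explicit trapping annulus

Let $\gamma\le10^{-3}$, $a\in[0.38,0.42]$ and $K\le\sqrt\gamma/12<0.003$. All norms below are supremum norms.

The operator $(\mathcal Lg)(t)=g(t)-\lambda g(t-a)$ multiplies the amplitude of the $k$-th harmonic by at least $2\sqrt\lambda\,|\sin\pi ka|$. For $k=1,2,3$, this factor is at least $1.855$, $0.96$ and $0.85$, respectively.

Let $\varphi$ be the first harmonic solving $\varphi(x+a)=\lambda\varphi(x)-\sin2\pi x$. Then $\varphi(t)=\alpha\sin\tau$, where $\tau=2\pi t+\text{const}$ and $0<\alpha\le0.54$. With $\sigma=\lambda/2+\varphi$ we have

$$\sigma^2\varphi'=\frac\pi2(\lambda^2\alpha+\alpha^3)\cos\tau+\pi\lambda\alpha^2\sin2\tau-\frac\pi2\alpha^3\cos3\tau.$$

The three amplitudes are at most $1.1$, $0.92$ and $0.25$. The solution of $\mathcal L\chi=\sigma^2\varphi'$ therefore has amplitudes at most $0.6$, $0.96$ and $0.3$. For $\psi=\frac12+\varphi+K\chi$ we obtain

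$$\|\chi\|\le1.86,\quad\|\chi'\|\le21.5,\quad\|\chi''\|\le282,\quad\|\varphi'\|\le3.4,\quad\|\psi''\|\le22.2.$$

Put $t=x+a$. The image of $(x,\psi(x))$ is $(t-Kv^2,v)$, where $v=\sigma(t)+\lambda K\chi(x)$. Thus $|\sigma|,|v|\le1.05$, and

$$\psi(t)-v=\frac\gamma2+K\sigma(t)^2\varphi'(t).$$

Taylor's formula gives

$$\begin{aligned}\psi(t-Kv^2)-v&\ge\frac\gamma2-K|v^2-\sigma(t)^2|\,\|\varphi'\|-K^2v^2\|\chi'\|-\frac12K^2v^4\|\psi''\|\\&\ge\frac\gamma2-K^2(13.3+23.8+13.5)\ \ge\ \frac\gamma2-\frac{51\gamma}{144}\ >\ 0.\end{aligned}$$

The graph of $\psi$ is therefore mapped strictly below itself. Its image under $S$ is the graph of $-\frac12+\varphi(x)-K\chi(x+\frac12)$, which lies strictly below the graph of $\psi$. The two graphs bound a trapping annulus in $|u|\le1.05<h_+$.
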